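\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\ol}{\overline}
\newcommand{\dbar}{\ol\partial}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\title[Sobolev's Integral Formula and Applications]
{Sobolev's Integral Formula and Applications to the $\dbar$-Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chakrabarti and Harrington proved that the Cauchy-Riemann equations are
solvable in the Sobolev space $W^1$ on bounded weakly $q$-convex domains with
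$\mathcal{C}^{1,1}$ boundary, and used this to study the $L^2$ Dolbeault
cohomology of annuli with such holes. We give a short proof of these results
which requires only a Lipschitz boundary. The $W^1$ solution is assembled from
H\"ormander's $L^2$ solutions by means of Sobolev's integral formula and a
Neumann series. The modified Morrey-Kohn-H\"ormander identity behind the
original proof is not needed. Separately, we deduce that identity from the
classical one without taking third derivatives of the defining function.
\end{abstract}

\maketitle

\section{Introduction}

Two existence theorems underlie much of the study of the $\dbar$-problem on a
bounded pseudoconvex domain in $\cx^n$. H\"ormander \cite{Hor65} solved the
problem in $L^2$ with no assumption on the regularity of the boundary. Kohn
\cite{Koh73} solved it in each Sobolev space $W^s$ when the boundary is smooth,
by working with the weight $e^{-t\abs{z}^2}$ for large $t$. Ho \cite{Ho91}
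extended the $L^2$ theory to weakly $q$-convex domains, and Harrington
\cite{Har09} obtained the $W^1$ estimate on pseudoconvex domains of class
$\mathcal{C}^{1,1}$.

The space $W^1$ has a special role because of its connection with annuli. An
\emph{annulus} is a set $\Omega=\Omega_1\setminus\ol{\Omega_2}$, where the
\emph{envelope} $\Omega_1\subset\cx^n$ is a bounded domain and the \emph{hole}
$\Omega_2\Subset\Omega_1$ is a nonempty open set, possibly disconnected. The
$L^2$ theory of smooth annuli goes back to Shaw \cite{Sha85,Sha10} and
H\"ormander \cite{Hor04}. It is dual to the $W^1$ theory of the hole; see
\cite{Sha10,LaSh13,FLS17,CLS18}, and \cite{CH20} for a general formulation.

In \cite{CH18}, Chakrabarti and Harrington treated both problems under
$q$-convexity hypotheses, for holes of class $\mathcal{C}^{1,1}$. They first
establish a version of the Morrey-Kohn-H\"ormander identity for pseudoconcave
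boundaries, in which the third derivatives of the distance function cancel.
With it they solve a mixed boundary value problem on a $\mathcal{C}^2$ annulus.
They transfer the result to the hole, reach $\mathcal{C}^{1,1}$ holes through an
exhaustion with uniformly bounded curvature, and return to the annulus by $L^2$
Serre duality. The Lipschitz case is posed as an open problem in
\cite[Remark~5.10]{FLS17} for annuli, and in \cite[Problem~3]{Sha25} for the
$W^1$ estimate.

In this paper we prove the theorems of \cite{CH18} on the $\dbar$-problem by a
shorter argument, which covers Lipschitz boundaries at no extra cost. We know of
no earlier proof in that generality. The idea is as follows. If $f\in W^1$ is
$\dbar$-closed, then so are its first derivatives, and H\"ormander's theorem
applies to each of them. Near any boundary point, Sobolev's integral formula
recovers $f$ from $f$ and its derivatives by convolutions which gain one
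derivative. Convolutions commute with $\dbar$, so the same formula applied to
H\"ormander's solutions gives a local solution in $W^1$. We patch the local
solutions with a partition of unity. With the weight $e^{-t\abs{z}^2}$, the
resulting error has norm $O(t^{-1/2})$, and a Neumann series removes it.

The ingredients are familiar. Absorbing errors by taking $t$ large is Kohn's idea
\cite{Koh73}. The integral formula is Sobolev's \cite{Sob63}, in the convolution
form used by Calder\'on \cite{Cal61} to construct extension operators. Related
one-sided integral operators have been applied to the de Rham complex on
Lipschitz domains by Costabel and McIntosh \cite{CoMc10}, and to $\dbar$ on
strictly pseudoconvex domains by Shi and Yao \cite{ShYa21}. Our passage from the
hole to the annulus is a direct form of the known duality: the pairing is that of
\cite{Sha10,CH18}, and $W^{-1}$ currents supported in the hole are used as in
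\cite{CH20}. Beyond textbook analysis, we rely only on the classical $L^2$ theory
of smooth domains, recalled in Section~\ref{sec:classical}, and on the extension
theorem for $W^1$ on Lipschitz domains. No result of \cite{CH18} or \cite{CH20}
is assumed.

\section{Preliminaries and Statement of Results}

\subsection{Weakly \texorpdfstring{$q$}{q}-convex Domains}

We write $\phi_j=\partial\phi/\partial z_j$,
$\phi_{\bar k}=\partial\phi/\partial\bar z_k$, and so on, for the derivatives of
a function $\phi$.

\begin{defn}
A continuous real function $\sigma$ is \emph{$q$-subharmonic} if
\[
 \sum_{i=1}^q\sum_{j,k=1}^n\sigma_{j\bar k}\,e^i_j\,\ol{e^i_k}\geq0
\]
as a distribution, for all orthonormal vectors $e^1,\dots,e^q\in\cx^n$. For
$1\leq q\leq n-1$, a bounded open set $D$ is \emph{weakly $q$-convex} if, for some
$C>0$, the function $-\log\dist(z,bD)+C\abs{z}^2$ is $q$-subharmonic in $D$ near
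$bD$. Every bounded open set is considered weakly $n$-convex.
\end{defn}

In \cite[Definition~2.1]{CH18}, $q$-subharmonicity is defined by a sub-mean value
inequality on $q$-dimensional polydiscs. That inequality is inherited by
mollifications, and for these Taylor's formula gives the condition above. Our
results therefore apply to all the domains considered there.

Pseudoconvex sets are weakly $1$-convex by Oka's lemma. Also, weak $q$-convexity
implies weak $(q+1)$-convexity, as one sees by summing over the $q$-element
subsets of an orthonormal $(q+1)$-tuple.

\subsection{Results on the \texorpdfstring{$\dbar$}{dbar}-problem}

An open set has \emph{Lipschitz boundary} if near each boundary point, in suitable
orthonormal real coordinates, it is the region above the graph of a Lipschitz
function. This includes $\mathcal{C}^{1,1}$ boundaries. Throughout, $n\geq2$,
$0\leq p\leq n$, and $\dbar$ is taken in the sense of distributions. We set
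\[
 Z_{p,q}(D)=W^1_{p,q}(D)\cap\ker\dbar,
\]
which is a closed subspace of $W^1_{p,q}(D)$. The main result is the following.

\begin{thm}\label{thm:W1}
Let $1\leq q\leq n$, and let $D\subset\cx^n$ be a bounded weakly $q$-convex open
set with Lipschitz boundary. There is a bounded linear operator
$S:Z_{p,q}(D)\to W^1_{p,q-1}(D)$ such that $\dbar Sf=f$ for all $f\in Z_{p,q}(D)$.
\end{thm}

Let $H^{p,q}_{L^2}(\Omega)$ be the quotient of $L^2_{p,q}(\Omega)\cap\ker\dbar$ by
the range of $\dbar:L^2_{p,q-1}(\Omega)\to L^2_{p,q}(\Omega)$. It is Hausdorff
exactly when this range is closed.

\begin{thm}\label{thm:annulus}
Let $1\leq q\leq n-1$, and let $\Omega$ be an annulus whose envelope $\Omega_1$ is
weakly $q$-convex and whose hole $\Omega_2$ has Lipschitz boundary.
\begin{enumerate}
\item If $\Omega_2$ is weakly $(n-q)$-convex, then the range of $\dbar$ in
$L^2_{p,q}(\Omega)$ is closed.
\item If $q\leq n-2$ and $\Omega_2$ is weakly $(n-q-1)$-convex, then
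$H^{p,q}_{L^2}(\Omega)=0$.
\item If $q=n-1$ and $\Omega_2$ is pseudoconvex, then $H^{p,n-1}_{L^2}(\Omega)$ is
Hausdorff and infinite-dimensional. The pairing \eqref{eq:pairing} identifies it
with the dual of $Z_{n-p,0}(\Omega_2)$.
\end{enumerate}
\end{thm}

For $\mathcal{C}^{1,1}$ boundaries, Theorem~\ref{thm:W1} is
\cite[Theorem~2.2]{CH18}, and Theorem~\ref{thm:annulus} with $n\geq3$ is
\cite[Theorems~2.3--2.5]{CH18}.

\subsection{The Classical Identity}\label{sec:classical}

We take the forms $dz^J\wedge d\bar z^K$ to be orthonormal, and scalar operators
act on forms coefficientwise. Let $\norm{\cdot}_\phi$ denote the $L^2$ norm with
weight $e^{-\phi}$, and put
\[
 H\phi(u,u)=\sideset{}{'}\sum_{J,K}\sum_{j,k}\phi_{j\bar k}\,u_{J,jK}\ol{u_{J,kK}},
 \qquad
 \abs{\ol\nabla u}^2=\sum_k\abs{\frac{\partial u}{\partial\bar z_k}}^2 .
\]
Let $G$ be a bounded open set with a $\mathcal{C}^2$ defining function $r$ such
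that $\abs{\nabla r}=1$ on $bG$, and let $\phi\in\mathcal{C}^2(\ol G)$ be real. A
form $u\in\mathcal{C}^1_{p,q}(\ol G)$, $q\geq1$, lies in $\dom\dbar^*_\phi$ if and
only if $\sum_jr_ju_{J,jK}=0$ on $bG$ for all $J,K$. For such $u$, the
Morrey-Kohn-H\"ormander identity \cite[Proposition~4.3.1]{ChSh01} states that
\begin{equation}\label{eq:MKH}
 \norm{\dbar u}_\phi^2+\norm{\dbar^*_\phi u}_\phi^2
 =\norm{\ol\nabla u}_\phi^2+\int_GH\phi(u,u)e^{-\phi}
 +\int_{bG}Hr(u,u)e^{-\phi}.
\end{equation}
When $\phi=t\abs{z}^2$, we write $\norm{\cdot}_t$ for $\norm{\cdot}_\phi$. The next
lemma is the existence theorem of H\"ormander \cite{Hor65} and Ho \cite{Ho91}. We
recall its proof to show that it applies with our definition.

\begin{lem}\label{lem:hormander}
Let $D$ be a bounded weakly $q$-convex open set, $1\leq q\leq n$, and let $t>0$.
Every $\dbar$-closed $f\in L^2_{p,q}(D)$ equals $\dbar u$ for some
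$u\in L^2_{p,q-1}(D)$ with $\norm{u}_t\leq(qt)^{-1/2}\norm{f}_t$.
\end{lem}

\begin{proof}
First consider a smoothly bounded $G$ on whose boundary every sum of $q$
eigenvalues of the Levi-form is nonnegative (no condition if $q=n$). The boundary
term in \eqref{eq:MKH} is then nonnegative, so the right side is at least
$qt\norm{u}_t^2$. The conclusion on $G$ follows by the standard density and
duality argument \cite[Lemma~4.3.2 and the proof of Theorem~4.3.4]{ChSh01}.

By weak compactness, it now suffices to exhaust $D$ by such sets. For $q=n$ any
smooth exhaustion will do. For $q<n$, $D$ has a continuous exhaustion function
$\sigma$ which is $q$-subharmonic outside a compact set. Given a large $c$, take a
mollification $\tilde\sigma$ which satisfies $\abs{\tilde\sigma-\sigma}<1$ on
$\{\sigma\leq c+4\}$ and is $q$-subharmonic on $\{c<\sigma<c+4\}$. If
$c'\in(c+1,c+2)$ is a regular value of $\tilde\sigma$, then
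$G=\{\sigma<c+4,\ \tilde\sigma<c'\}$ is of the required kind and contains
$\{\sigma\leq c\}$.
\end{proof}

\subsection{Statement of the Modified Identity}

The remaining theorem of \cite{CH18} plays no part in our proofs of
Theorems~\ref{thm:W1} and~\ref{thm:annulus}, but it too has a short proof, which we
give in Section~\ref{sec:identity}.

Let $D$ be a bounded domain with $\mathcal{C}^2$ boundary, and let $\rho$ be its
signed distance function, negative in $D$. Let $U$ be a bounded neighborhood of
$\ol D$ such that $\rho\in\mathcal{C}^2(\ol U\setminus D)$. For a real function
$\phi\in\mathcal{C}^2(U\setminus D)$, define
\begin{gather*}
 N=4\sum_k\rho_{\bar k}\frac{\partial}{\partial z_k},\qquad
 L_j=\frac{\partial}{\partial z_j}-\rho_jN,\\
 \tau=\sum_j\ol{L_j}\rho_j,\qquad
 \gamma_\phi=\sum_j\ol{L_j}\phi_j,\qquad
 \eta^2=\sum_{j,k}\abs{L_j\rho_k}^2 .
\end{gather*}
The functions $\tau$ and $\gamma_\phi$ are real. Let $\ol{L_j}^*$ be the formal
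adjoint of $\ol{L_j}$ with respect to the weight $e^{-\phi}$.

\begin{thm}[{\cite[Theorem~2.6]{CH18}}]\label{thm:identity}
Let $1\leq q\leq n$, and let
$u\in\mathcal{C}^1_{p,q}(\ol U\setminus D)\cap\dom\dbar^*_\phi$ be supported in a
compact subset of $U\setminus D$. With norms taken over $U\setminus\ol D$,
\begin{align*}
 \norm{\dbar u}_\phi^2+\norm{\dbar^*_\phi u}_\phi^2
 ={}&\int_{bD}\bigl(\tau\abs{u}^2-H\rho(u,u)\bigr)e^{-\phi}
 +\int_{U\setminus\ol D}\bigl(H\phi(u,u)-\gamma_\phi\abs{u}^2\bigr)e^{-\phi}\\
 &-4\norm{\eta u}_\phi^2+\frac14\norm{(\ol N+4\tau)u}_\phi^2
 +\sum_j\norm{(\ol{L_j}^*-4\rho_j\tau)u}_\phi^2 .
\end{align*}
\end{thm}

\section{Sobolev's Integral Formula}\label{sec:sobolev}

Let $D$ be a bounded open set with Lipschitz boundary. There are finitely many open
sets $U_j$ covering $\ol D$, and open balls $B_j\subset B(0,1)$, such that
\begin{equation}\label{eq:cone}
 z+sy\in D\qquad\text{whenever }z\in\ol D\cap U_j,\quad y\in B_j,\quad 0<s\leq1 .
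\end{equation}
Indeed, near a boundary point where $D$ lies above a graph with Lipschitz constant
$\Lambda$, take a small ball close to $0$ in the cone
$\{y_{2n}>\Lambda\abs{(y_1,\dots,y_{2n-1})}\}$. Near an interior point, take a small
ball centered at $0$. Fix $\chi_j\in\mathcal{C}^\infty_0(U_j)$ with $\sum\chi_j=1$
near $\ol D$, and $\psi_j\in\mathcal{C}^\infty_0(B_j)$ with $\int\psi_j=1$.

Let $\partial_1,\dots,\partial_{2n}$ be the real partial derivatives. For $t\geq1$
we use the norm
\[
 \norm{f}_{1,t}=\norm{f}_t+\sum_{\ell=1}^{2n}\norm{t^{-1}\partial_\ell f}_t ,
\]
with integrals taken over $D$. For each fixed $t$ it is equivalent to the usual
norm of $W^1(D)$. Define convolution operators on $L^2(\cx^n)$ by
\begin{align*}
 K_{j,0}u(z)&=\int\psi_j(y)\,u(z+y/t)\,dy,\\
 K_{j,\ell}u(z)&=-\int_0^1\!\!\int y_\ell\,\psi_j(y)\,u(z+sy/t)\,dy\,ds,
 \qquad 1\leq\ell\leq2n .
\end{align*}
We apply them to forms in $L^2(D)$ after extension by zero.

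\begin{lem}\label{lem:sobolev}
The operators $K_{j,\ell}$ have the following properties.
\begin{enumerate}
\item If $f\in W^1(D)$, then
$f=K_{j,0}f+\sum_{\ell=1}^{2n}K_{j,\ell}(t^{-1}\partial_\ell f)$ on $D\cap U_j$.
\item If $u$ and $\dbar u$ are in $L^2(D)$, then
$\dbar K_{j,\ell}u=K_{j,\ell}\dbar u$ on $D\cap U_j$.
\item If $u\in L^2(D)$, then $K_{j,\ell}u\in W^1(D)$ and
$\norm{K_{j,\ell}u}_{1,t}\leq C\norm{u}_t$, where $C$ is independent of $u$ and of
$t\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:cone}, when $z$ ranges over a compact subset of $D\cap U_j$, the
integrals involve only a compact subset of $D$. By mollification it is therefore
enough to prove (1) and (2) for smooth forms. Then (2) is differentiation under the
integral sign, and (1) follows on integrating
\[
 f(z)=f(z+y/t)-\int_0^1\frac{d}{ds}f(z+sy/t)\,ds
\]
against $\psi_j(y)\,dy$.

To prove (3), write $K=K_{j,\ell}$. This operator is a Fourier multiplier with
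symbol $m(\xi/t)$, where
\[
 m(\xi)=\int\psi_j(y)e^{iy\cdot\xi}\,dy
 \qquad\text{or}\qquad
 m(\xi)=-\int_0^1\!\!\int y_\ell\,\psi_j(y)e^{isy\cdot\xi}\,dy\,ds .
\]
Fourier transforms of test functions decay rapidly, and
$\int_0^1(1+s\abs{\xi})^{-2}ds=(1+\abs{\xi})^{-1}$. In both cases, then,
$\abs{m(\xi)}\leq C(1+\abs{\xi})^{-1}$, and Plancherel's theorem gives
\[
 \int_{\cx^n}\bigl(\abs{Ku}^2+t^{-2}\abs{\nabla Ku}^2\bigr)
 \leq C\int_{\cx^n}\abs{u}^2 .
\]
It remains to insert the weight. The values of $Ku$ on a ball $B(a,1/t)$ depend
only on those of $u$ on $B(a,2/t)$, so
\begin{equation}\label{eq:local}
 \int_{D\cap B(a,1/t)}\bigl(\abs{Ku}^2+t^{-2}\abs{\nabla Ku}^2\bigr)
 \leq C\int_{D\cap B(a,2/t)}\abs{u}^2 .
\end{equation}
For $z\in D\cap B(a,2/t)$ we have
$\bigl|t\abs{a}^2-t\abs{z}^2\bigr|\leq4\abs{z}+4$. Hence $e^{-t\abs{a}^2}$ and
$e^{-t\abs{z}^2}$ are comparable, uniformly in $t$. Multiplying \eqref{eq:local} by
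$t^{2n}e^{-t\abs{a}^2}$ and integrating over $a\in\cx^n$, we obtain (3).
\end{proof}

\section{Proof of Theorem~\ref{thm:W1}}

In this section, constants $C$ do not depend on $t\geq1$. Let $f\in Z_{p,q}(D)$.
The forms
\[
 f_0=f,\qquad f_\ell=t^{-1}\partial_\ell f\quad(1\leq\ell\leq2n)
\]
belong to $L^2_{p,q}(D)$ and are $\dbar$-closed. Let $u_\ell$ be the solution of
$\dbar u_\ell=f_\ell$ which minimizes $\norm{u_\ell}_t$. It depends linearly on $f$,
and $\norm{u_\ell}_t\leq t^{-1/2}\norm{f_\ell}_t$ by Lemma~\ref{lem:hormander}. Put
\[
 v_j=\sum_{\ell=0}^{2n}K_{j,\ell}u_\ell\in W^1_{p,q-1}(D).
\]
Lemma~\ref{lem:sobolev} gives
\begin{equation}\label{eq:vj}
 \dbar v_j=\sum_{\ell=0}^{2n}K_{j,\ell}f_\ell=f\quad\text{on }D\cap U_j,
 \qquad
 \norm{v_j}_{1,t}\leq Ct^{-1/2}\norm{f}_{1,t}.
\end{equation}
Thus $Tf=\sum_j\chi_jv_j$ defines a bounded operator
$T:Z_{p,q}(D)\to W^1_{p,q-1}(D)$, and
\[
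 \dbar Tf=f+Rf,\qquad\text{where}\qquad Rf=\sum_j\dbar\chi_j\wedge v_j .
\]
The first of these equations shows that $Rf$ is $\dbar$-closed, and the second that
it lies in $W^1$. So $R$ maps $Z_{p,q}(D)$ to itself. Multiplication by the fixed
smooth form $\dbar\chi_j$ is bounded for $\norm{\cdot}_{1,t}$, uniformly in
$t\geq1$, and therefore \eqref{eq:vj} yields
\[
 \norm{Rf}_{1,t}\leq Ct^{-1/2}\norm{f}_{1,t}.
\]
Fix $t$ so large that $Ct^{-1/2}\leq\frac12$. Then $I+R$ is invertible on the Banach
space $Z_{p,q}(D)$, and $S=T(I+R)^{-1}$ is the required operator. \qed

\section{\texorpdfstring{$L^2$}{L2}-cohomology of Annuli}

Let $\Omega=\Omega_1\setminus\ol{\Omega_2}$ be an annulus with Lipschitz hole. By
the extension theorem \cite[Section~VI.3]{Ste70}, there is a bounded linear
extension operator $E:W^1(\Omega_2)\to W^1(\cx^n)$. After multiplying by a cutoff,
we may assume that each $Eg$ has compact support in $\Omega_1$.

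\subsection{A Criterion for Solvability}

We begin with a standard integration by parts (cf.\ \cite[Lemma~2.4]{LaSh13}).

\begin{lem}\label{lem:stokes}
Let $\alpha$ be a form with $\alpha,\dbar\alpha\in L^2(\cx^n)$ which has compact
support in $\Omega_1$ and vanishes on $\Omega_2$. If
$\beta,\dbar\beta\in L^2(\Omega)$ and $\beta\wedge\alpha$ has bidegree $(n,n-1)$,
then
\[
 \int_\Omega\dbar\beta\wedge\alpha=\pm\int_\Omega\beta\wedge\dbar\alpha .
\]
\end{lem}

\begin{proof}
It suffices to approximate $\alpha$ by test forms on $\Omega$ in the graph norm of
$\dbar$. Use the notation of Section~\ref{sec:sobolev} with $D=\Omega_2$. The form
$(1-\sum\chi_j)\alpha$ has compact support in $\Omega$ and can simply be mollified.
The smooth forms $K_{j,0}(\chi_j\alpha)$ tend to $\chi_j\alpha$ in the graph norm as
$t\to\infty$. For large $t$ they have compact support in $\Omega_1\cap U_j$, and by
\eqref{eq:cone} they vanish near each point of $\ol{\Omega_2}\cap U_j$. So they are
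test forms on $\Omega$.
\end{proof}

For $\dbar$-closed $f\in L^2_{p,q}(\Omega)$ and $g\in W^1_{n-p,n-q-1}(\Omega_2)$,
define
\begin{equation}\label{eq:pairing}
 \langle f,g\rangle=\int_\Omega f\wedge\dbar Eg .
\end{equation}
This is a bounded bilinear form. By Lemma~\ref{lem:stokes}, its value is unchanged
if $Eg$ is replaced by any other $W^1$ extension of $g$ with compact support in
$\Omega_1$.

We also use the Bochner-Martinelli operator $Mh=\vartheta(\Gamma*h)$. Here
$\vartheta$ is the formal adjoint of $\dbar$, and $\Gamma$ is the fundamental
solution of $\dbar\vartheta+\vartheta\dbar$, which is a constant multiple of the
Laplacian. For a compactly supported current $h$ on $\cx^n$,
\begin{equation}\label{eq:BM}
 h=\dbar Mh+M\dbar h .
\end{equation}
If $h$ has coefficients in $W^{-1}$, then $\Gamma*h\in W^1_{\mathrm{loc}}$ by
elliptic regularity, so $Mh\in L^2_{\mathrm{loc}}(\cx^n)$.

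\begin{prop}\label{prop:criterion}
Let $1\leq q\leq n-1$, let $\Omega_1$ be weakly $q$-convex, and let $\Omega_2$ be
weakly $(n-q)$-convex. A $\dbar$-closed form $f\in L^2_{p,q}(\Omega)$ equals
$\dbar u$ for some $u\in L^2_{p,q-1}(\Omega)$ if and only if
\begin{equation}\label{eq:moments}
 \langle f,g\rangle=0\qquad\text{for all }g\in Z_{n-p,n-q-1}(\Omega_2).
\end{equation}
\end{prop}

\begin{proof}
If $f=\dbar u$, then \eqref{eq:moments} follows from Lemma~\ref{lem:stokes} with
$\alpha=\dbar Eg$ and $\beta=u$.

Conversely, assume \eqref{eq:moments}. Let $S$ be the operator of
Theorem~\ref{thm:W1} on $Z_{n-p,n-q}(\Omega_2)$, and let $\Pi$ be the orthogonal
projection of $W^1_{n-p,n-q}(\Omega_2)$ onto this subspace. Define a
$(p,q)$-current $h$ on $\cx^n$ by setting, for test forms $\omega$,
\[
 h(\omega)=\langle f,S\Pi(\omega|_{\Omega_2})\rangle .
\]
It has coefficients in $W^{-1}$ and support in $\ol{\Omega_2}$. If $g$ is a test
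form of bidegree $(n-p,n-q-1)$ on $\Omega_1$, then $g-S\dbar g$ is $\dbar$-closed on
$\Omega_2$, so \eqref{eq:moments} gives
\[
 h(\dbar g)=\langle f,S\dbar g\rangle=\langle f,g\rangle
 =\int_\Omega f\wedge\dbar g .
\]
In other words, $\dbar h=\dbar f^0$ on $\Omega_1$, where $f^0$ is the extension of
$f$ by zero. Since $\dbar h$ is supported in $\ol{\Omega_2}$, it follows that
$\dbar h$ also has coefficients in $W^{-1}(\cx^n)$. Thus $Mh$ and $M\dbar h$ both
lie in $L^2(\Omega_1)$. By \eqref{eq:BM},
\[
 f^0-M\dbar h=(f^0-h)+\dbar Mh .
\]
On $\Omega_1$, the left side is square integrable and the right side is
$\dbar$-closed. By Lemma~\ref{lem:hormander}, this form equals $\dbar v$ for some
$v\in L^2_{p,q-1}(\Omega_1)$. Since $h=0$ on $\Omega$, we have $f=\dbar(v-Mh)$
there.
\end{proof}

\subsection{Closed Range: Proof of Theorem~\ref{thm:annulus}(1)}

By Proposition~\ref{prop:criterion}, the range is defined by the equation
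$\dbar f=0$ together with \eqref{eq:moments}. Both conditions are preserved under
limits in $L^2$. \qed

\subsection{Vanishing: Proof of Theorem~\ref{thm:annulus}(2)}

The hole is also weakly $(n-q)$-convex, so it is enough to verify
\eqref{eq:moments} for every $\dbar$-closed $f$. Let
$g\in Z_{n-p,n-q-1}(\Omega_2)$. Since $n-q-1\geq1$, Theorem~\ref{thm:W1} gives
$w\in W^1(\Omega_2)$ with $\dbar w=g$. Lemma~\ref{lem:stokes}, applied to
$\alpha=Eg-\dbar Ew$ and $\beta=f$, shows that
$\langle f,g\rangle=\int_\Omega f\wedge\dbar\alpha=0$. \qed

\subsection{Infinite Dimensionality: Proof of Theorem~\ref{thm:annulus}(3)}

Write $Z=Z_{n-p,0}(\Omega_2)$. This space is infinite-dimensional, since it contains
all forms whose coefficients are holomorphic polynomials. By part (1),
$H^{p,n-1}_{L^2}(\Omega)$ is a Hilbert space. By Proposition~\ref{prop:criterion},
$[f]\mapsto\langle f,\cdot\rangle$ is a continuous injection of it into the dual
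$Z'$. In view of the open mapping theorem, only surjectivity remains.

Extend a given $\lambda\in Z'$ to a bounded functional on $W^1_{n-p,0}(\Omega_2)$.
Then $h(\omega)=\lambda(\omega|_{\Omega_2})$ defines a $(p,n)$-current with
coefficients in $W^{-1}$ and support in $\ol{\Omega_2}$. For reasons of degree
$\dbar h=0$, so $h=\dbar Mh$. Hence, with the appropriate sign, the form
$f=\pm Mh\in L^2_{\mathrm{loc}}(\cx^n)$ is $\dbar$-closed on $\Omega$ and satisfies
\[
 \int_{\cx^n}f\wedge\dbar\omega=\lambda(\omega|_{\Omega_2})
\]
for all test forms $\omega$. By density this also holds for $\omega=Eg$ with
$g\in Z$. As $\dbar Eg=0$ almost everywhere outside $\Omega$, we conclude that
$\langle f,g\rangle=\lambda(g)$. \qed

\section{The Modified Identity: Proof of Theorem~\ref{thm:identity}}
\label{sec:identity}

We apply the classical identity \eqref{eq:MKH}, with $r=-\rho$ near $bD$, both to
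$u$ and to some auxiliary $(0,1)$-forms. All these forms vanish near $bU$, so only
$bD$ contributes a boundary term.

Let $v$ be a coefficient of $u$. Put $P_{mj}=\delta_{mj}-4\rho_m\rho_{\bar j}$, so
that $L_m=\sum_jP_{mj}\,\partial/\partial z_j$, and set
\[
 w^m=v\sum_jP_{mj}\,d\bar z_j,\qquad 1\leq m\leq n .
\]
These forms are of class $\mathcal{C}^1$. Since $\sum_j\abs{\rho_j}^2=\frac14$, we
have $\sum_j\rho_jP_{mj}=0$. Thus $w^m\in\dom\dbar^*_\phi$, and
\[
 \dbar^*_\phi w^m
 =-e^{\phi}\sum_j\frac{\partial}{\partial z_j}\bigl(e^{-\phi}P_{mj}v\bigr)
 =\ol{L_m}^*v .
\]
Writing $A^m_{jk}=\partial(vP_{mj})/\partial\bar z_k$, let
\[
 Q=\sum_m\Bigl(\abs{\ol\nabla w^m}^2-\abs{\dbar w^m}^2\Bigr)
 =\sum_{m,j,k}A^m_{jk}\,\ol{A^m_{kj}} .
\]

The quantities $Q$, $\sum_mH\phi(w^m,w^m)$, $\sum_mH\rho(w^m,w^m)$, $\tau$,
$\gamma_\phi$, $\eta^2$ and $\ol Nv$ are invariant under unitary changes of
coordinates. To compute them at a given point, we may therefore assume that
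$\rho_n=\frac12$ and $\rho_j=0$ for $j<n$ there. At this point
$P=\operatorname{diag}(1,\dots,1,0)$ and $\ol Nv=2v_{\bar n}$. Moreover
$\tau=\sum_{m<n}\rho_{m\bar m}$, $\gamma_\phi=\sum_{m<n}\phi_{m\bar m}$ and
$\eta^2=\sum_{j<n}\sum_{k\leq n}\abs{\rho_{jk}}^2$. In particular,
\[
 \sum_mH\phi(w^m,w^m)=\gamma_\phi\abs{v}^2,\qquad
 \sum_mH\rho(w^m,w^m)=\tau\abs{v}^2 .
\]
Summing \eqref{eq:MKH} over the forms $w^m$ thus gives
\begin{equation}\label{eq:summed}
 \int_{U\setminus\ol D}Qe^{-\phi}
 =\sum_m\norm{\ol{L_m}^*v}_\phi^2
 -\int_{U\setminus\ol D}\gamma_\phi\abs{v}^2e^{-\phi}
 +\int_{bD}\tau\abs{v}^2e^{-\phi}.
\end{equation}

We now evaluate $Q$ in the same coordinates. Differentiating
$\sum_j\abs{\rho_j}^2=\frac14$ shows that $\rho_{k\bar n}=-\rho_{kn}$ for every $k$.
For $m<n$, the only possibly nonzero rows of $A^m$ are $A^m_{mk}=v_{\bar k}$ and
$A^m_{nk}=-2v\rho_{m\bar k}$, so this matrix contributes
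\[
 \abs{v_{\bar m}}^2-4\rho_{m\bar m}\Re(v_{\bar n}\bar v)
 +4\abs{\rho_{mn}}^2\abs{v}^2
\]
to $Q$. For $m=n$ we have $A^n_{jk}=-2v\rho_{\bar j\bar k}$ when $j<n$, while
$A^n_{nk}=-2v(\rho_{n\bar k}+\rho_{\bar n\bar k})=0$. This matrix contributes
$4\abs{v}^2\sum_{j,k<n}\abs{\rho_{jk}}^2$. Adding these and completing the square,
we find
\begin{equation}\label{eq:pointwise}
 \abs{\ol\nabla v}^2
 =Q+\frac14\abs{(\ol N+4\tau)v}^2-4\tau^2\abs{v}^2-4\eta^2\abs{v}^2 .
\end{equation}

Finally, taking formal adjoints in $\sum_m\rho_m\ol{L_m}=0$ gives
$\sum_m\ol{L_m}^*(\rho_{\bar m}v)=0$, that is,
$\sum_m\rho_{\bar m}\ol{L_m}^*v=\tau v$. Consequently
\begin{equation}\label{eq:square}
 \sum_m\abs{\ol{L_m}^*v}^2-4\tau^2\abs{v}^2
 =\sum_m\abs{(\ol{L_m}^*-4\rho_m\tau)v}^2 .
\end{equation}
Integrate \eqref{eq:pointwise} against $e^{-\phi}$, use \eqref{eq:summed} and
\eqref{eq:square}, and sum over the coefficients $v$ of $u$. The result is
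\begin{align*}
 \norm{\ol\nabla u}_\phi^2
 ={}&\int_{bD}\tau\abs{u}^2e^{-\phi}
 -\int_{U\setminus\ol D}\gamma_\phi\abs{u}^2e^{-\phi}-4\norm{\eta u}_\phi^2\\
 &+\frac14\norm{(\ol N+4\tau)u}_\phi^2
 +\sum_m\norm{(\ol{L_m}^*-4\rho_m\tau)u}_\phi^2 .
\end{align*}
Substituting this in the identity \eqref{eq:MKH} for $u$ proves the theorem. \qed

\end{document}
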